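\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\newcommand{\ep}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\ks}{\tilde k}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bp}{\mathbf p}
\newcommand{\IR}{\mathbb R}
\newcommand{\IE}{\mathbb E}
\newcommand{\IP}{\mathbb P}
\newcommand{\IB}{\mathbb B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[The white-noise limit for beam waves]{A Short Proof of the White-Noise Limit for Beam Waves in Atmospheric Turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

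\begin{abstract}
We give a short proof of the theorem of Fannjiang and S{\o}lna that the
solutions of the random parabolic wave equation converge to the Gaussian
white-noise model. The limit is identified from one computation of a mean
field, together with conservation of energy. Of the three assumptions in the
original theorem, only the integrability of the correlation coefficient is
needed.
\end{abstract}

\maketitle

\section{Introduction}

A beam that travels far through a turbulent atmosphere crosses many nearly
independent layers of air. It is therefore customary to treat the refractive
index as a white noise along the axis of the beam. The resulting stochastic
equation was studied by Dawson and Papanicolaou \cite{DP}. Fannjiang and
S{\o}lna \cite{FS} derived it from the parabolic wave equation, for media that
need not be Gaussian, Markovian or bounded. The purpose of this paper is to
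give a simpler proof of their theorem.

\subsection{The rescaled parabolic equation}

Let $z\geq 0$ be the distance along the beam and $\bx\in\IR^2$ the transverse
position. In the dimensionless variables of \cite{FS}, normalized as in the
weak formulation there, the amplitude of a wave with wavenumber $\ks$ obeys
\begin{equation}\label{para}
\frac{\partial\Psi^\ep}{\partial z}
=\frac{i}{2\ks}\Delta\Psi^\ep
+\frac{i\ks}{\ep}\,\cV\Big(\frac{z}{\ep^2},\bx\Big)\Psi^\ep,
\qquad \Psi^\ep(0,\cdot)=\Psi_0\in L^2(\IR^2).
\end{equation}
Here $0<\ep\leq1$ and $\Psi_0$ is deterministic. By linearity we may take
$\|\Psi_0\|_2=1$. We abbreviate
\[
a=\frac1{2\ks},\qquad V_z=\ks\,\cV(z,\cdot),\qquad
V^\ep_z=V_{z/\ep^2},\qquad S_z=e^{iaz\Delta}.
\]

\subsection{Model spectra}

The medium $V$ is a real, centered, measurable, square-integrable random
field, stationary in $z$ and homogeneous in $\bx$. As in \cite{FS}, its
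spectral density satisfies
\begin{equation}\label{power}
\Phi(\vec{\mathbf k})\leq
K\big(\eta^2+|\vec{\mathbf k}|^2\big)^{-H-3/2}
\big(1+\rho^{-2}|\vec{\mathbf k}|^2\big)^{-2},
\qquad \vec{\mathbf k}=(\xi,\bp)\in\IR\times\IR^2,
\end{equation}
with $H\in(0,1)$. The reciprocal outer scale $\eta>0$ and the reciprocal inner
scale $\rho<\infty$ are fixed. We use (\ref{power}) only through its
consequence
\begin{equation}\label{four}
\iint(1+|\bp|^2)^2\,\Phi(\xi,\bp)\,d\xi\,d\bp<\infty .
\end{equation}

\subsection{White noise scaling}

In \cite{FS} the limit $\ep\to0$ is taken by the method of perturbed test
functions. That proof builds three correctors, estimates their remainders, and
relies on Kushner's theorems on tightness and identification and on uniqueness
for a martingale problem.

Our proof starts from the following observation. Multiplying the wave by a
phase of the form $\exp\big(i\ep^{-1}\int_0^z\int V^\ep_r g_r\,d\bx\,dr\big)$
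only adds an $\bx$-independent term to the potential. The classical computation
of the \emph{mean} field therefore gives the correlation of the wave with every
such phase. In the limit these phases span all functionals of the noise, so the
correlations amount to weak convergence in a Hilbert space. Since the limiting
wave loses no energy, weak convergence is strong convergence. No corrector,
martingale problem or higher moment equation is needed, and the central limit
theorem for the medium comes out of the same computation.

The ingredients have precedents. Testing against exponential vectors is the
method of Accardi, Frigerio and Lu \cite{AFL} for the quantum weak coupling
limit. In that subject a reduction to the vacuum expectation appears in
\cite{GvH}, and unitarity is used to pass from weak to strong convergence in
\cite{AP}; see also \cite{DD}. Inserting the equation into itself once and then
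using mixing is a classical step \cite{Kh}, \cite{PV}. Our use of the running
minimum for tightness is a variant of the pathwise maximal inequalities of
Garsia \cite{Ga} and of Dedecker and Rio \cite{DR}. None of these works is
needed below. We use only textbook facts on convergence in law \cite{Bi} and on
It\^o calculus in Hilbert space \cite{DZ}.

\section{Formulation and main results}

\subsection{Weak formulation}

Write $\lan f,h\ran=\int fh\,d\bx$, without complex conjugation. Let $\cF_z$
and $\cF_z^+$ be the completed $\sigma$-algebras generated by
$\{V_s:s\leq z\}$ and $\{V_s:s\geq z\}$, and put $\cF^\ep_z=\cF_{z/\ep^2}$.
Let $L^2_w(\IR^2)$ be $L^2(\IR^2)$ with its weak topology. Its closed unit
ball $\IB$ is a compact metrizable space.

A \emph{weak solution} of (\ref{para}) is an $\cF^\ep_z$-adapted process with
paths in $C([0,\infty);\IB)$ such that, almost surely,
\begin{equation}\label{weak}
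\lan\Psi^\ep_z,\theta\ran=\lan\Psi_0,\theta\ran
+i\int_0^z\lan\Psi^\ep_r,(a\Delta+\ep^{-1}V^\ep_r)\theta\ran\,dr
\end{equation}
for all $z\geq0$ and all complex $\theta\in C_c^\infty(\IR^2)$. The adapted,
norm-preserving solution considered in \cite{FS} is of this kind. Our argument
applies to any choice of weak solutions.

Define
\begin{align}\label{gamma}
\Gamma(\bx,\by)&=\frac12\int_{\IR}\IE[V_0(\bx)V_t(\by)]\,dt\\
&=\int_0^\infty\!\!\iint\cos((\bx-\by)\cdot\bp)\cos(t\xi)\,
\Phi(\xi,\bp)\,d\xi\,d\bp\,dt,\nonumber
\end{align}
and let $\Gamma_0$ be the constant $\Gamma(\bx,\bx)$. In the notation of
\cite{FS} these are $\ks^2\Gamma^{(1)}$ and $\ks^2\Gamma^{(1)}_0$. Under
Assumption~\ref{mix} below, the $t$-integral converges absolutely and uniformly
in $\bx,\by$. Thus $\Gamma$ is bounded and continuous. It is symmetric and
nonnegative definite, because $2\Gamma$ is the limit of the covariances of
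$T^{-1/2}\int_0^TV_t\,dt$. We also write $\Gamma$ for the integral operator
with this kernel.

Let $W$ be the real Brownian field with
$\IE[W_z(\bx)W_s(\by)]=2\min(z,s)\,\Gamma(\bx,\by)$. The \emph{Gaussian
white-noise model} is the It\^o equation
\begin{equation}\label{ito}
d\Psi_z=(ia\Delta-\Gamma_0)\Psi_z\,dz+i\Psi_z\,dW_z
\end{equation}
with initial value $\Psi_0$, understood weakly as in (\ref{weak}). By It\^o's
formula, for polynomial $f$ the drift of $f(\lan\Psi_z,\theta\ran)$ is
\[
f'\,\lan\Psi_z,(ia\Delta-\Gamma_0)\theta\ran
-f''\,\lan\theta\Psi_z,\Gamma(\theta\Psi_z)\ran ,
\]
which is the generator in the martingale formulation of \cite{FS}. (The
covariance of $W$ is printed there without the factor $2$. Both the generator
and the It\^o correction given there require this factor.)

\subsection{Uniqueness}\label{uniq}

We recall why (\ref{ito}) is well posed and conserves energy; cf.\ \cite{DP}.
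Choose an orthonormal basis $(e_n)$ of the reproducing kernel space of
$2\Gamma$. Then $\sum_ne_n(\bx)e_n(\by)=2\Gamma(\bx,\by)$ and
$W_z=\sum_ne_n\beta_n(z)$ with independent standard Brownian motions
$\beta_n$. For $u_z=S_{-z}\Psi_z$, equation (\ref{ito}) reads
\[
du_z=-\Gamma_0u_z\,dz+i\sum_nA_n(z)u_z\,d\beta_n(z),
\qquad A_n(z)=S_{-z}\,e_n\,S_z .
\]
The $A_n(z)$ are self-adjoint and
$\sum_n\|A_n(z)u\|_2^2=2\Gamma_0\|u\|_2^2$. So this linear equation has bounded
coefficients, and Picard iteration gives a unique solution, continuous in
$L^2(\IR^2)$ and adapted to $W$. In It\^o's formula for $\|u_z\|_2^2$ the
martingale part vanishes by self-adjointness, and the two drift terms cancel.
Hence, almost surely,
\begin{equation}\label{energy}
\|\Psi_z\|_2=1\qquad\text{for all }z\geq0 .
\end{equation}

Similarly, for a bounded measurable function $q_z(\bx)$, the deterministic
equation
\begin{equation}\label{mean}
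\partial_zm_z=(ia\Delta-q_z)m_z,\qquad m_0=\Psi_0,
\end{equation}
has at most one weak solution in $C([0,\infty);\IB)$. Indeed, such a solution
satisfies $m_z=S_z\Psi_0-\int_0^zS_{z-r}(q_rm_r)\,dr$, and Gronwall's
inequality applies.

\subsection{Main assumption and theorem}

The correlation coefficient $\varrho(t)$ of the medium is the supremum of
$\IE[XY]$ over real, centered random variables of unit variance, with $X$
measurable for $\cF_z$ and $Y$ for $\cF^+_{z+t}$.

\begin{assumption}\label{mix}
$\int_0^\infty\varrho(t)\,dt<\infty$.
\end{assumption}

Since $\varrho$ is nonincreasing, it follows that $\varrho(t)\to0$ as
$t\to\infty$.

In each argument below we fix an open disc $B$ containing the supports of the
test functions involved, and let $\cH$ be the real Sobolev space $H^2(B)$.
Constants $C$ may depend on $B$, the test functions, $a$ and the medium, but
not on $\ep$ or the longitudinal variables. By stationarity and (\ref{four}),
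the random variable
\[
N_r=1+\|V^\ep_r\|_{\cH}
\]
has a law independent of $r$ and $\ep$, and $\IE N_r^2<\infty$. Since
$\cH\subset L^\infty(B)$, for $\theta\in C_c^\infty(B)$ and $v,h\in\cH$ we have
\begin{equation}\label{sob}
\|\theta h\|_2+\|\Delta(\theta h)\|_2\leq C\|h\|_\cH,\qquad
\|\theta vh\|_2\leq C\|v\|_\cH\|h\|_\cH .
\end{equation}
By density, (\ref{weak}) then holds almost surely for all the test functions
$\theta h$, $h\in\cH$, at once. In particular $h$ may depend on the future of
the medium.

\begin{lemma}\label{cov}
Let $\Lambda:\cH\to\mathbb C$ be an $\cF^\ep_r$-measurable random bounded
linear map. Then for $s\geq r$
\[
\big|\IE[\Lambda(V^\ep_s)]\big|\leq
C\varrho\Big(\frac{s-r}{\ep^2}\Big)\,\IE^{1/2}\big[\|\Lambda\|^2\big].
\]
\end{lemma}

\begin{proof}
We may assume that $\Lambda$ is real and square-integrable. In an orthonormal
basis of $\cH$ we have $\Lambda(V^\ep_s)=\sum_n\lambda_nv_n$, where $\lambda_n$
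is $\cF_{r/\ep^2}$-measurable and $v_n$ is centered and
$\cF^+_{s/\ep^2}$-measurable. Hence
$|\IE[\lambda_nv_n]|\leq\varrho((s-r)/\ep^2)\,
\IE^{1/2}[\lambda_n^2]\,\IE^{1/2}[v_n^2]$.
Sum over $n$ using the Cauchy--Schwarz inequality.
\end{proof}

\begin{theorem}\label{thm}
Let the medium satisfy \eqref{power}, with $\eta>0$ and $\rho<\infty$ fixed,
and Assumption~\ref{mix}. As $\ep\to0$, the weak solutions $\Psi^\ep$ converge
in law to the solution $\Psi$ of \eqref{ito} in $C([0,\infty);\IB)$, and hence
in $D([0,\infty);L^2_w(\IR^2))$. If the $\Psi^\ep$ preserve the $L^2$-norm,
they also converge in law in $C([0,\infty);L^2(\IR^2))$.
\end{theorem}

This contains Theorem~1 of \cite{FS}. That theorem has two further hypotheses,
which we do not use: quasi-Gaussian bounds on moments of orders four and six,
and a pathwise growth bound on the corrector (Assumptions 2 and 3 there).

Layered media were treated earlier in \cite{BCF}. Later derivations of the
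white-noise model, under other hypotheses, start from the full wave equation
and use diffusion approximation theorems \cite{GS}, or control the moments of
all orders in a Gaussian medium by Duhamel expansions \cite{BN}. Convergence in
the norm topology is known in related settings; see for instance \cite{BGS}.

\section{Proof of Theorem~\ref{thm}}

\subsection{Tightness}

\begin{proposition}\label{tight}
The laws of $\Psi^\ep$, $0<\ep\leq1$, are tight in $C([0,\infty);\IB)$.
\end{proposition}

\begin{proof}
Fix $\theta\in C_c^\infty(B)$ and let $X_z=\re\lan\Psi^\ep_z,\theta\ran$. We
show that
\begin{equation}\label{osc}
\IE\Big[\big(\osc_{[b,b+\delta]}X\big)^4\Big]=o(\delta)
\quad\text{as }\delta\to0,\text{ uniformly in }b\geq0\text{ and }\ep .
\end{equation}
This suffices. Indeed, for $z_0,\lambda>0$, Markov's inequality and a union
bound then give
\[
\sup_\ep\IP\Big\{\max_{0\leq j\leq z_0/\delta}\ \osc_{[j\delta,(j+1)\delta]}X
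>\lambda\Big\}\leq\Big(\frac{z_0}\delta+1\Big)\frac{o(\delta)}{\lambda^4}
\longrightarrow0 .
\]
Since $\IB$ is compact and countably many of the functionals
$\re\lan\cdot,\theta\ran$ define its topology, tightness follows from the
Arzel\`a--Ascoli theorem.

For $z\geq b$ let $Z_z=X_z-\min_{[b,z]}X$. This process is adapted, absolutely
continuous and bounded by $C$, and $Z_b=0$. The running minimum is locally
constant on $\{Z>0\}$, and $Z'=0$ almost everywhere on $\{Z=0\}$. Thus
$Z'=X'\mathbf 1_{\{Z>0\}}$ almost everywhere. By (\ref{weak}) it follows that
$|Z'_r|\leq CN_r/\ep$ and that, for $p\in\{2,4\}$,
\begin{equation}\label{Zp}
Z_z^p=p\int_b^zZ_s^{p-1}\re\lan\Psi^\ep_s,ia\Delta\theta\ran\,ds
+\frac p\ep\int_b^z\Lambda_s(V^\ep_s)\,ds,
\end{equation}
where
\[
\Lambda_r(h)=Z_r^{p-1}\re\lan\Psi^\ep_r,i\theta h\ran,\qquad h\in\cH .
\]
Since $\Lambda_b=0$, a second use of (\ref{weak}) gives
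$\Lambda_s(h)=\int_b^s\Lambda'_r(h)\,dr$ with
\[
\Lambda_r'(h)=(p-1)Z_r^{p-2}Z'_r\,\re\lan\Psi^\ep_r,i\theta h\ran
-Z_r^{p-1}\re\lan\Psi^\ep_r,(a\Delta+\ep^{-1}V^\ep_r)(\theta h)\ran .
\]
The functional $\Lambda'_r$ is $\cF^\ep_r$-measurable, and
$\|\Lambda_r'\|\leq CZ_r^{p-2}N_r/\ep$ by (\ref{sob}); here $Z^0=1$. So
Lemma~\ref{cov} yields
\[
\frac1\ep\big|\IE[\Lambda_s(V^\ep_s)]\big|\leq\frac C{\ep^2}\int_b^s
\varrho\Big(\frac{s-r}{\ep^2}\Big)\IE^{1/2}\big[Z_r^{2p-4}N_r^2\big]\,dr .
\]
Integrate this in $s$, using Assumption~\ref{mix}. The first integrand in
(\ref{Zp}) is at most $CZ_s^{p-2}N_s$, so we obtain
\begin{equation}\label{rec}
\IE Z_z^p\leq C\int_b^z\IE^{1/2}\big[Z_r^{2p-4}N_r^2\big]\,dr .
\end{equation}

With $p=2$, this gives $\IE Z_r^2\leq C\delta$ for $r\in[b,b+\delta]$. For such
$r$, splitting according to whether $N_r^2\leq\delta^{-1/2}$, we get
\[
\IE[Z_r^4N_r^2]\leq C\delta^{1/2}
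+C\,\IE\big[N_0^2;\,N_0^2>\delta^{-1/2}\big]=o(1).
\]
Now (\ref{rec}) with $p=4$ gives $\IE Z_{b+\delta}^4=o(\delta)$. Replacing
$\theta$ by $-\theta$ gives the same bound for
$\max_{[b,b+\delta]}X-X_{b+\delta}$. The oscillation is the sum of these two
quantities, which proves (\ref{osc}).
\end{proof}

\subsection{Identification of the limit}

Let $\cG$ be the vector space of step functions
$g:[0,\infty)\to C_c^\infty(\IR^2;\IR)$ with finitely many steps. For
$g\in\cG$ define the phases
\[
\cE^\ep_z(g)=\exp\Big(\frac i\ep\int_0^z\lan V^\ep_r,g_r\ran\,dr\Big),\qquad
\cE_z(g)=\exp\Big(i\int_0^z\lan dW_r,g_r\ran\Big).
\]

\begin{proposition}\label{meanfield}
For every $g\in\cG$ and $z\geq0$, as $\ep\to0$,
\[
\IE[\cE^\ep_z(g)\Psi^\ep_z]\to\IE[\cE_z(g)\Psi_z]\ \text{ in }L^2_w(\IR^2),
\qquad
\IE[\cE^\ep_z(g)]\to\IE[\cE_z(g)].
\]
\end{proposition}

\begin{proof}
We prove both limits at once, using a parameter $\kappa\in\{0,1\}$. For
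$\kappa=1$ let $Y^\ep_z=\cE^\ep_z(g)\Psi^\ep_z$ and $Y_z=\cE_z(g)\Psi_z$. For
$\kappa=0$ replace $\Psi^\ep_z$ and $\Psi_z$ in these definitions by the free
wave $S_z\Psi_0$, which is deterministic and nonzero. In both cases we must
show that $m^\ep_z=\IE Y^\ep_z$ converges weakly to $\IE Y_z$.

By the product rule, $Y^\ep$ is an adapted $\IB$-valued solution of
(\ref{weak}) with $V^\ep_r$ replaced by
\[
U_r=T_rV^\ep_r,\qquad\text{where }T_rh=\kappa h+\lan h,g_r\ran .
\]
The operators $T_r$ are deterministic and uniformly bounded on $\cH$. By
It\^o's product rule, $\IE Y_z$ solves (\ref{mean}) with the bounded potential
\begin{equation}\label{q}
q_z=\kappa^2\Gamma_0+2\kappa\,\Gamma g_z+\lan g_z,\Gamma g_z\ran
=\int_0^\infty c_{z,t}\,dt,\qquad c_{z,t}=\IE[(T_zV_0)(T_zV_t)] .
\end{equation}
The three terms come from the drift of the wave, the cross variation, and the
drift of the phase. The second equality is the definition (\ref{gamma}). By
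uniqueness for (\ref{mean}), it is enough to show that $\{m^\ep\}$ is
relatively compact in $C([0,\infty);\IB)$ and that its limit points solve
(\ref{mean}).

\smallskip
\emph{Compactness.}
Fix $\theta\in C_c^\infty(B)$. The derivative of $\lan m^\ep_z,\theta\ran$
contains the term $i\ep^{-1}\IE\lan Y^\ep_z,\theta U_z\ran$. Expand it by the
equation for $Y^\ep$ on $[0,z]$, with test function $\theta U_z$. The initial
term $\lan\Psi_0,\theta U_z\ran$ has mean zero. With $r=z-\ep^2t$ we get, for
almost every $z$,
\begin{equation}\label{twice}
\frac d{dz}\lan m^\ep_z,\theta\ran=ia\lan m^\ep_z,\Delta\theta\ran
-\int_0^{z/\ep^2}\Big(\ep a\,\IE\lan Y^\ep_r,\Delta(\theta U_z)\ran
+\IE\lan Y^\ep_r,\theta U_rU_z\ran\Big)dt .
\end{equation}
Each of the last two pairings is an $\cF^\ep_r$-measurable linear functional
evaluated at $V^\ep_z$, and by (\ref{sob}) its norm is at most $CN_r$. By
Lemma~\ref{cov}, both expectations are bounded by $C\varrho(t)$. Hence the
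functions $\lan m^\ep_\cdot,\theta\ran$ are uniformly Lipschitz, and
$\{m^\ep\}$ is relatively compact.

\smallskip
\emph{Limit points.}
Let $m^\ep\to m$ along a sequence $\ep\to0$. In view of (\ref{q}),
(\ref{twice}) and dominated convergence in $(z,t)$, the limit $m$ solves
(\ref{mean}) provided that
\begin{equation}\label{dec}
\IE\lan Y^\ep_r,\zeta^\ep\ran\to\lan m_z,\theta c_{z,t}\ran,
\qquad \zeta^\ep=\theta U_rU_z,\quad r=z-\ep^2t,
\end{equation}
for each $t\geq0$ and each $z>0$ that is not a jump of $g$.

For small $\ep$ we have $T_r=T_z$. By stationarity, $\zeta^\ep$ is then an
integrable $L^2(B)$-valued random variable whose law does not depend on $\ep$,
and $\IE\zeta^\ep=\theta c_{z,t}$. Since $m^\ep_r\to m_z$ weakly, (\ref{dec})
is equivalent to
\[
\IE\lan Y^\ep_r-\IE Y^\ep_r,\zeta^\ep\ran\to0 .
\]
As its law is fixed, $\zeta^\ep$ can be approximated in $L^1(\IP;L^2(B))$,
uniformly in $\ep$, by a fixed function of $\zeta^\ep$ taking finitely many
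values in $C_c^\infty(B)$. Since $\|Y^\ep_r\|_2\leq1$, we need only show that
$\Cov(\lan Y^\ep_r,\phi\ran,\mathbf 1_A)\to0$ for each
$\phi\in C_c^\infty(B)$, uniformly in $A\in\cF^+_{r/\ep^2}$.

Put $r'=r-\ep^{3/2}$. The equation for $Y^\ep$ gives
$\IE|\lan Y^\ep_r-Y^\ep_{r'},\phi\ran|\leq C\ep^{1/2}$, and $Y^\ep_{r'}$ is
$\cF_{r'/\ep^2}$-measurable. Therefore
\[
\big|\Cov(\lan Y^\ep_r,\phi\ran,\mathbf 1_A)\big|
\leq C\ep^{1/2}+C\varrho(\ep^{-1/2})\longrightarrow0 .\qedhere
\]
\end{proof}

Conservation of energy now turns convergence of means into convergence of
laws.

\begin{proposition}\label{fdd}
For any $z_1,\dots,z_n\geq0$, the vector
$(\Psi^\ep_{z_1},\dots,\Psi^\ep_{z_n})$ converges in law to
$(\Psi_{z_1},\dots,\Psi_{z_n})$ in the norm topology of $L^2(\IR^2)^n$.
\end{proposition}

\begin{proof}
Fix $z$. The phases $\cE_z(g)$, $g\in\cG$, span a dense subspace of the
square-integrable functionals of $(W_s)_{s\leq z}$. Indeed, by uniqueness of
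Fourier transforms, a functional orthogonal to all of them has zero conditional
expectation given any finitely many $\lan W_s,\phi\ran$ with $s\leq z$, and so
it vanishes. Hence, given $\delta>0$, there are finitely many $g^j\in\cG$ and
$\phi_j\in L^2(\IR^2)$ such that
\[
P_z=\sum_j\cE_z(g^j)\phi_j\qquad\text{satisfies}\qquad
\IE\|\Psi_z-P_z\|_2^2<\delta^2 .
\]
Let $P^\ep_z=\sum_j\cE^\ep_z(g^j)\phi_j$. Expanding the square and using
$\|\Psi^\ep_z\|_2\leq1$, we find
\[
\IE\|\Psi^\ep_z-P^\ep_z\|_2^2\leq
1-2\re\sum_j\big\lan\IE[\cE^\ep_z(-g^j)\Psi^\ep_z],\bar\phi_j\big\ran
+\sum_{j,l}\IE[\cE^\ep_z(g^j-g^l)]\,\lan\phi_j,\bar\phi_l\ran .
\]
By Proposition~\ref{meanfield}, the right side converges to the same expression
without $\ep$. By (\ref{energy}), that expression equals
$\IE\|\Psi_z-P_z\|_2^2$. Thus
\begin{equation}\label{close}
\limsup_{\ep\to0}\IE\|\Psi^\ep_z-P^\ep_z\|_2^2<\delta^2 .
\end{equation}

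Make this choice at each of $z_1,\dots,z_n$. Then $(P^\ep_{z_k})_{k\leq n}$ is
a fixed continuous function of finitely many real variables of the form
$\ep^{-1}\int_0^{z_k}\lan V^\ep_r,g_r\ran\,dr$. Any real linear combination of
these variables has the same form, with upper limit $\max_kz_k$ and another
$g\in\cG$. So the second limit in Proposition~\ref{meanfield} gives the
convergence of their joint characteristic function, and
$(P^\ep_{z_k})_{k\leq n}$ converges in law to $(P_{z_k})_{k\leq n}$.

Let $F$ be a bounded function on $L^2(\IR^2)^n$ that is $1$-Lipschitz in each
variable. By the last conclusion and (\ref{close}),
\[
\limsup_{\ep\to0}\big|\IE F(\Psi^\ep_{z_1},\dots,\Psi^\ep_{z_n})
-\IE F(\Psi_{z_1},\dots,\Psi_{z_n})\big|\leq2n\delta .
\]
Since $\delta$ is arbitrary, the proposition follows.
\end{proof}

Propositions~\ref{tight} and~\ref{fdd} show that $\Psi^\ep$ converges in law to
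$\Psi$ in $C([0,\infty);\IB)$. This space is continuously embedded in
$D([0,\infty);L^2_w(\IR^2))$, so the first assertion of Theorem~\ref{thm} is
proved.

For the second assertion, note that a weakly continuous path of constant norm
is norm continuous. Along any sequence $\ep\to0$, Skorohod's representation
theorem lets us assume that $\Psi^\ep\to\Psi$ almost surely in
$C([0,\infty);\IB)$. By (\ref{energy}),
\[
\|\Psi^\ep_z-\Psi_z\|_2^2=2\re\lan\Psi_z-\Psi^\ep_z,\bar\Psi_z\ran .
\]
The right side tends to zero uniformly for $z\leq z_0$, because the set
$\{\bar\Psi_z:z\leq z_0\}$ is compact in $L^2(\IR^2)$. This completes the proof
of Theorem~\ref{thm}.\qed

\end{document}
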